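\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}
\newcommand{\pt}{\mathbin{\widehat{\otimes}}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\GCR}{GCR}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}
\title[Tensor perfect algebras]{Tensor perfect algebras, type I and finite quasinilpotence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Banach algebra is tensor perfect if its projective tensor product with every radical Banach algebra is radical. We prove that a $C^*$-algebra is tensor perfect iff it is of type I, that $l^1(\Gamma)$ is tensor perfect iff the group $\Gamma$ is virtually abelian, and that a simple unital Banach algebra is tensor perfect iff it is finite-dimensional. We also show that the ideal $R_f$ of Shulman and Turovskii satisfies all axioms of a topological radical except one, which fails already for Banach algebras.
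\end{abstract}
\maketitle

\section{Introduction}

A radical is useful to the extent that it can be followed through the usual constructions with algebras. For ideals and quotients this is guaranteed by the axioms of a topological radical (TR), which are due to P.~G.~Dixon \cite{D97}. For tensor products the axioms say nothing, and even for the Jacobson radical $\Rad$ one has to ask which Banach algebras $B$ are \textit{tensor perfect}, that is, such that $A\pt B$ is radical for every radical Banach algebra $A$.

Commutative algebras have this property by the work of B.~Aupetit \cite{A79}. V.~S.~Shulman and Yu.~V.~Turovskii \cite{ST05}, who introduced the term, added the algebras with dense socle and proved that the class is stable under extensions. They showed that all Banach algebras would be tensor perfect if the $l^1$-algebra of a free semigroup were \cite[Corollary 3.8]{ST05}. The problem is recorded as open in \cite{ST10,ST14}; radical algebras $A$ subject to compactness conditions are treated in \cite{ST08}.

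The approach of \cite{ST05} rests on the tensor radical $\Rad^t$ and on two ideals $R_c$ and $R_f$, defined through the joint spectral radii of precompact and of finite sets. Its main results (Theorems 3.10, 4.25 and Corollary 4.30) say that $R_c$ and $\Rad^t$ are hereditary TRs, that $R_c\leqslant\Rad^t\leqslant R_f$ on Banach algebras, and that $R_f$ satisfies the first four axioms of a TR. The fifth axiom was left undecided. Here we decide it, and we determine the tensor perfect algebras in several basic classes.

Section \ref{S2} describes a way of assembling a Banach algebra from a sequence of finite-dimensional nilpotent algebras. All algebras obtained are isomorphic to closed algebras of operators on a Hilbert space.

Section \ref{S3} contains the main result, Theorem \ref{main}. It produces a non-quasinilpotent tensor with coefficients in a radical algebra from any self-adjoint generating subspace of a $C^*$-algebra that is not of type I. The norm on the subspace may be as strong as we please, so the theorem applies to group algebras. It follows that \textit{a $C^*$-algebra is tensor perfect iff it is of type I, and $l^1(\Gamma)$ is tensor perfect iff $\Gamma$ is virtually abelian}. Thus no freeness is needed to separate $\Rad^t$ from $\Rad$: the discrete Heisenberg group suffices. More precisely, \textit{self-adjoint operators $b_1,\dots,b_d$ generate a $C^*$-algebra of type I iff
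\[
a_1\otimes b_1+\dots+a_d\otimes b_d
\]
is quasinilpotent whenever $a_1,\dots,a_d$ lie in a radical Banach algebra.} The same construction shows that \textit{a simple unital Banach algebra is tensor perfect only if it is finite-dimensional}. We do not obtain an intrinsic description of all tensor perfect Banach algebras.

Section \ref{S4} shows that finite quasinilpotence is not preserved by extensions of Banach algebras. Hence \textit{$R_f$ is not a TR}. On the other hand $R_f$ is invariant under bounded derivations, which answers a question in \cite{ST05}. Finally we find a finitely quasinilpotent Banach algebra $E$ such that
\[
\Rad(E\pt B)=\overline{E\otimes\GCR(B)}
\]
for every $C^*$-algebra $B$, where $\GCR(B)$ is the largest ideal of type I.

Several ideas are borrowed. Our nested products follow the pattern of Kakutani's weighted shift \cite[Solution 104]{H82}. T.~Shulman \cite{S17} used that pattern to prove that the spectral radius is discontinuous on every $C^*$-algebra not of type I, a result close in spirit to ours. Lemma \ref{kuz} is a matrix form of Kuzmin's lower bound in the Nagata--Higman theorem \cite{K75}; for this bound, and for the link between nil algebras and the Cayley--Hamilton identity found by Razmyslov and Procesi, see \cite{D17}. Lemma \ref{count} is a count of relations in the spirit of Golod \cite{G64}.

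\subsection{Preliminaries}

All spaces are complex, and $A^1$ is the unitization of $A$. We write $\cB(H)$ for the algebra of bounded operators on a Hilbert space $H$, and $\xi\zeta^*$ for the operator $\eta\mapsto\langle\eta,\zeta\rangle\xi$. For a word $v=i_1\dots i_k$ we put $|v|=k$ and $x_v=x_{i_1}\cdots x_{i_k}$, with $x_\emptyset=1$. A Banach algebra is radical iff all its elements are quasinilpotent, and a one-sided ideal of quasinilpotent elements lies in the radical.

For a bounded subset $M$ of a normed algebra $A$, let $\|M\|=\sup_{a\in M}\|a\|$ and $\rho(M)=\lim\|M^n\|^{1/n}$. The algebra is \textit{finitely} (resp. \textit{compactly}) \textit{quasinilpotent} if $\rho(M)=0$ for all finite (resp. precompact) $M$. The set
\[
R_f(A)=\{a\in A:\rho(\{a\}\cup M)=\rho(M)\text{ for all finite }M\subset A\}
\]
is a closed ideal \cite[Theorem 4.10]{ST05}. In the numbering of \cite{ST05}, the axioms of a TR $R$ are:
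\begin{itemize}
\item[$(1^\circ)$] $R(R(A))=R(A)$;
\item[$(2^\circ)$] $R(A/R(A))=0$;
\item[$(3^\circ)$] $R$ commutes with topological isomorphisms;
\item[$(4^\circ)$] the image of $R(A)$ in $A/I$ lies in $R(A/I)$, for a closed ideal $I$;
\item[$(5_1^\circ)$] $R(I)$ is an ideal of $A$, for an ideal $I$ in the class considered;
\item[$(5_2^\circ)$] $R(I)\subset R(A)$, for the same $I$.
\end{itemize}

A positive element $x$ of a $C^*$-algebra $B$ is \textit{abelian} if $\overline{xBx}$ is commutative. The algebra is \textit{of type I} if each nonzero quotient has a nonzero abelian element. This is so if all its irreducible representations are finite-dimensional. There is a largest closed ideal $\GCR(B)$ of type I, and $B/\GCR(B)$ is \textit{antiliminal}, that is, has no nonzero abelian elements \cite[Sections 6.1, 6.2]{P79}. A locally compact group $\Gamma$ is of type I if $C^*(\Gamma)$ is. By Thoma's theorem \cite{T68}, a discrete group is of type I iff it is \textit{virtually abelian}, that is, has an abelian subgroup of finite index.

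A \textit{PI-algebra} is an algebra satisfying a nonzero polynomial identity. By the theorems of Kaplansky, Posner and Rowen \cite[Chapter 1]{R80}, a nonzero prime PI-algebra has nonzero centre; if the centre is a field, the algebra is simple and finite-dimensional over it.

\section{\label{S2}Towers of nilpotent algebras}

\subsection{The algebra of a tower}

By a \textit{tower} we mean a sequence $(J_j)_{j\geqslant0}$ of linearly independent closed subspaces of a $C^*$-algebra such that $J_iJ_j+J_jJ_i\subset J_j$ for $i\leqslant j$, together with \textit{weights} $w_j$ satisfying
\[
w_0=4,\qquad w_{j+1}\geqslant2w_j.
\]
Let $A$ be the Banach space of all sequences $x=(x_j)$ with $x_j\in J_j$ and $w_j\|x_j\|\to0$, normed by $\|x\|=\sup w_j\|x_j\|$. Put $p_j(x)=x_0+\dots+x_j$ and $p_{-1}=0$, and define the product by
\[
(xy)_j=x_jp_j(y)+p_{j-1}(x)y_j.
\]
This is the same as requiring that all $p_j$ be multiplicative. We call $A$ the \textit{algebra of the tower}, and regard $J_0+\dots+J_j$ as a subalgebra of $A$.

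\begin{lemma}\label{tower}
Let $A$ be the algebra of a tower.
\begin{itemize}
\item[(i)] $A$ is a Banach algebra, topologically isomorphic to a closed algebra of operators on a Hilbert space.
\item[(ii)] If $M\subset A$ is bounded and $p_j(M)^n=0$, then $\rho(M)\leqslant(2/w_{j+1})^{1/n}\|M\|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The norm $|x|=\sup_j\|p_j(x)\|$ is submultiplicative and $|x|\leqslant\|x\|/2$. So
\begin{equation}\label{leib}
\|xy\|\leqslant\|x\|\,|y|+|x|\,\|y\|\leqslant\|x\|\,\|y\|.
\end{equation}
The map
\[
x\longmapsto\bigoplus_j\begin{pmatrix}p_{j-1}(x)&w_jx_j\\0&p_j(x)\end{pmatrix}
\]
is a homomorphism into a $C^*$-algebra, and it is bounded above and below.

(ii) Let $\|M\|=1$ and $y\in M^n$. Since $p_j(y)=0$, linear independence gives $p_k(y)=0$ for $k\leqslant j$. For $k>j$ and $x\in M$ we have $\|p_k(x)-p_j(x)\|\leqslant2/w_{j+1}$. Replacing the factors of $y$ one at a time, we get
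\[
\|p_k(y)\|\leqslant n2^{1-n}\cdot2/w_{j+1}\leqslant2/w_{j+1}.
\]
Thus $|y|\leqslant2/w_{j+1}$. By (\ref{leib}), $\|M^{nl}\|\leqslant l(2/w_{j+1})^{l-1}$ for all $l$, and the assertion follows.
\end{proof}

\subsection{Blocks}

A \textit{block} is a pair $(K,G)$, where $K\neq0$ is a finite-dimensional Hilbert space and $G\subset\cB(K)$ is a nilpotent algebra. Given blocks $(K_j,G_j)$, $j\geqslant1$, put $H_0=\C$ and $H_j=K_1\otimes\dots\otimes K_j$. Embed $\cB(H_{j-1})$ in $\cB(H_j)$ by $a\mapsto a\otimes1$, and set
\[
J_0=0,\qquad J_j=\cB(H_{j-1})\otimes G_j,\qquad A_j=J_0+\dots+J_j.
\]
Since $1\notin G_j$, the subspaces $\C1,J_1,J_2,\dots$ are linearly independent. So any weights make $(J_j)$ a tower in the inductive limit of the algebras $\cB(H_j)$. If $G_j^{m_j+1}=0$ for all $j$, then by induction
\begin{equation}\label{L}
A_j^{L_j}=0,\qquad\text{where }L_j=(m_1+1)\cdots(m_j+1),\quad L_0=1.
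\end{equation}

We need two kinds of blocks. In both, some long product is nonzero although each single element has a much smaller index of nilpotency. For $q\geqslant2$ and $s\geqslant1$ consider the noncommutative polynomials
\begin{gather*}
g_q(x,y)=\sum_{\sigma\in S_q}\sgn(\sigma)\,x^{\sigma(1)-1}yx^{\sigma(2)-1}y\cdots yx^{\sigma(q)-1},\\
f_{q,s}(x_1,\dots,x_{4s})=\sum_{k=0}^{s-1}x_{4k+1}\,g_q(x_{4k+2},x_{4k+3})\,x_{4k+4}.
\end{gather*}
Clearly $g_q\neq0$, and $f_{q,s}$ is homogeneous of degree $(q^2+q+2)/2$.

\begin{lemma}\label{kuz}
There are a block $(K,G)$, operators $X_1,\dots,X_{4s}\in G$ and unit vectors $\alpha,\beta\in K$ with the following properties.
\begin{itemize}
\item[(i)] $\sum_v\langle X_v\alpha,\beta\rangle x_v=f_{q,s}$, where $v$ runs over all words in $1,\dots,4s$.
\item[(ii)] If $\dim H=n$, $a\in\cB(H)$ is nilpotent and $u\in\cB(H)\otimes G$, then $(a\otimes1+u)^{n(q+2)}=0$.
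\end{itemize}
\end{lemma}

\begin{proof}
Let $Q$ be the quotient of $\C[t_1,\dots,t_q]$ by the ideal generated by the symmetric polynomials without constant term. In $Q$ every symmetric polynomial equals its value at $0$. In particular $\prod(\lambda-t_i)=\lambda^q$, so $t_i^q=0$ and $\dim Q<\infty$.

Put $\Alt(p)=\sum_\sigma\sgn(\sigma)p(t_{\sigma(1)},\dots,t_{\sigma(q)})$, and let $\phi(p)$ be the value at $0$ of the polynomial $\Alt(p)/\Alt(t_2t_3^2\cdots t_q^{q-1})$. If $r$ is symmetric then $\phi(rp)=r(0)\phi(p)$, so $\phi$ is a functional on $Q$. Its value on $t_1^{n_1}\cdots t_q^{n_q}$ is $\sgn(\sigma)$ if $n_i=\sigma(i)-1$ for some $\sigma\in S_q$, and is $0$ otherwise.

Let $X=\operatorname{diag}(t_1,\dots,t_q)$ and $Y=\sum E_{i,i+1}$ act on $Q^q$. The $(1,q)$ entry of $X^{n_1}Y\cdots YX^{n_q}$ is $t_1^{n_1}\cdots t_q^{n_q}$. For a product in which $Y$ does not occur exactly $q-1$ times, this entry is zero.

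Let $K$ be the orthogonal sum $\C\beta\oplus(W_0\oplus\dots\oplus W_{s-1})\oplus\C\alpha$, where each $W_k$ is a copy of $Q^q$ with some inner product. Let $X_{4k+4}$ send $\alpha$ to $(0,\dots,0,1)\in W_k$. Let $X_{4k+2}$ and $X_{4k+3}$ act on $W_k$ as $X$ and $Y$. Let $X_{4k+1}$ send $(r_1,\dots,r_q)\in W_k$ to $\phi(r_1)\beta$. Each operator is zero on the remaining summands. Let $G$ be the algebra they generate. Then (i) holds.

The operator $a\otimes1+u$ is triangular with respect to the three-term decomposition of $H\otimes K$. Its two outer diagonal parts equal $a$, and $a^n=0$. The middle part is a direct sum over $k$. Each summand is an upper triangular $q\times q$ matrix over $M_n(Q)$ with diagonal $P(t_1),\dots,P(t_q)$, where $P$ is a polynomial with coefficients in $M_n(\C)$ and $P(0)=a$. Its characteristic polynomial over $Q$ is $\prod_i\det(\lambda-P(t_i))$. This is symmetric in the $t_i$, so it equals $\det(\lambda-a)^q=\lambda^{nq}$. By the Cayley--Hamilton theorem, the $nq$-th power of the middle part is zero. This proves (ii). Taking $n=1$ and $a=0$, we see that the finite-dimensional algebra $G$ is nil, hence nilpotent.
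\end{proof}

We call a block \textit{graded} if $G$ has generators $g_i$ and there is a continuous unitary representation $\gamma$ of the circle $\mathbb{T}$ on $K$ with $\gamma(t)g_i\gamma(t)^*=tg_i$.

\begin{lemma}\label{count}
Let $k\geqslant3$ and $m=k^3$. There is a graded block $(K,G)$ generated by contractions $g_1,\dots,g_m$ such that
\begin{itemize}
\item[(i)] $G^{m+1}=0$ and $\|g_1\cdots g_m\|\geqslant m^{-m}$;
\item[(ii)] every ideal of $G$ generated by $s$ elements has zero $3sk^2$-th power.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be the Hilbert space whose orthonormal basis consists of all words in $m$ letters without repetitions, including the empty word. Multiply words by concatenation, the product being zero if a letter repeats. Put $n=3k^2\leqslant m$. Let $N$ be the span of the elements
\begin{equation}\label{sym}
\sum_{\sigma\in S_n}u_0v_{\sigma(1)}u_1\cdots v_{\sigma(n)}u_n,
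\end{equation}
where the $u_i$ are words and the $v_i$ are nonempty words. It is an ideal, graded by length. It contains $u_0xu_1\cdots xu_n$ for every $x\in F$ without constant term.

A word of length $m$ can be written as $u_0v_1u_1\cdots v_nu_n$ in $\binom{m+n}{2n}$ ways, and permuting the $v_i$ does not change (\ref{sym}). So the part of $N$ of degree $m$ has dimension at most
\[
\frac{m!}{n!}\binom{m+n}{2n}\leqslant m!\Big(\frac en\Big)^n\Big(\frac{em}{n}\Big)^{2n}=m!\Big(\frac{e^3}{27}\Big)^n<m!.
\]
Hence some unit vector of degree $m$ is orthogonal to $N$. One of its coordinates has modulus at least $(m!)^{-1/2}\geqslant m^{-m}$. After renumbering the letters, the word $12\dots m$ has norm at least $m^{-m}$ in $K=F/N$.

Let $g_i$ be left multiplication by the $i$-th letter on $K$. Then (i) holds, and the grading of $K$ defines $\gamma$. Every principal ideal of $G$ has zero $n$-th power, so a sum of $s$ such ideals has zero $sn$-th power.
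\end{proof}

\section{\label{S3}Tensor perfect algebras}

\subsection{A sufficient condition}

The positive part of our classification uses irreducible representations, as in the commutative case \cite{A79}, \cite[Lemma 3.18]{ST05}.

\begin{proposition}\label{pos}
Suppose that every nonzero quotient of a Banach algebra $B$ by a closed ideal has a nonzero right ideal which is a PI-algebra. Then $B$ is tensor perfect.
\end{proposition}

\begin{proof}
Let $A$ be radical, and suppose that $A\pt B$ is not. Then it has a nonzero continuous strictly irreducible representation $\pi$ on a Banach space $X$. As $A\pt B$ is a closed ideal of $A^1\pt B^1$, $\pi$ extends continuously to the latter algebra. Put $\tau(b)=\pi(1\otimes b)$. Then $\tau(B)\neq0$.

Assume first that $B$ is a PI-algebra. If $I$ is a nonzero ideal of $\tau(B)$, the closed span of $IX$ is $\pi$-invariant and so equals $X$. Therefore $\tau(B)$ is prime. Its centre commutes with $\pi$ and consists of scalars by Schur's lemma. Thus $\tau(B)\cong M_n(\C)$, and $\pi$ factors through the radical algebra $M_n(A)$. This is a contradiction, so Banach PI-algebras are tensor perfect.

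In general $\pi$ factors through $A\pt(B/\ker\tau)$, so we may assume that $\tau$ is injective. Let $L$ be a nonzero right ideal which is a PI-algebra; we may take it closed. By the first part, the image of $A\pt L$ in $A\pt B$ is a right ideal of quasinilpotent elements. So $\pi$ vanishes on it, that is, $\tau(L)\pi(A\otimes1)=0$. Since $\pi(A\otimes1)X$ has dense span, $\tau(L)=0$, again a contradiction.
\end{proof}

\subsection{Cut-off polynomials}

For $N\geqslant1$ put
\[
h_N(t)=\sum_{k=N}^{2N}\binom{2N}{k}t^{2k}(1-t^2)^{2N-k}=\sum_kh_{N,k}t^k.
\]
Then
\begin{equation}\label{coef}
h_{N,k}=0\text{ unless }2N\leqslant k\leqslant4N,\qquad\sum_k|h_{N,k}|\leqslant9^N.
\end{equation}
On $[-1,1]$, $h_N(t)$ is the probability of at least $N$ successes in $2N$ trials with success probability $t^2$. So $0\leqslant h_N\leqslant1$ there, and $h_N(t)$ tends to $0$, $1/2$ or $1$ according as $t^2$ is less than, equal to or greater than $1/2$.

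Let $C$ be a unital Banach algebra with $\|1\|=1$, and $C_0$ a dense subalgebra containing $1$. We consider two cases, and define a set $\Sigma\subset C$ in each.
\begin{itemize}
\item[(A)] $C$ is an antiliminal $C^*$-algebra and $C_0$ is self-adjoint. Here $\Sigma$ is the set of self-adjoint elements of norm one.
\item[(B)] $C$ has no nonzero finite-dimensional representations. Here $\Sigma=\{z:\|1-z^2\|\leqslant1/5\}$.
\end{itemize}
In both cases $1\in\Sigma$, and $\|z\|\geqslant1/2$ for $z\in\Sigma$.

\begin{lemma}\label{cut}
In either case, let $z\in\Sigma$ and let $q$ be a positive multiple of $4$. There are $s\geqslant1$, $u_1,\dots,u_{4s}\in C_0$ and $c>0$ such that, for all large $N$,
\[
F_N:=h_N(z)\,f_{q,s}\big(u_1h_N(z),\dots,u_{4s}h_N(z)\big)\in[c,\infty)\cdot\Sigma.
\]
\end{lemma}

\begin{proof}
(A) Represent $C$ faithfully on a Hilbert space. The contractions $h_N(z)$ converge strongly to an operator $P$. Put $e=(z^2-1/2)_+\neq0$ and $D=\overline{eCe}$. Then $Px=xP=x$ for $x\in D$.

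If $g_q$ vanished on $D$, all irreducible representations of $D$ would be finite-dimensional. So $D$, and hence $C$, would have a nonzero abelian element. Therefore $g_q$ does not vanish on $D$. By complexification it does not vanish on all self-adjoint pairs either. Thus
\[
P^2g_q(uP,vP)P\neq0
\]
for some self-adjoint $u,v\in D$. By density the same holds for some self-adjoint $u,v\in C_0$.

Take $s=1$ and $(u_1,\dots,u_4)=(1,u,v,1)$. Then $F_N$ converges strongly to the nonzero operator above, so $\liminf\|F_N\|>0$. The polynomial $g_q$ has real coefficients, and reversing its words multiplies it by $(-1)^{q(q-1)/2}=1$. Hence $F_N$ is self-adjoint.

(B) The values of $g_q$ generate $C$ as an ideal. Otherwise the quotient by a maximal ideal containing them would be a simple unital Banach PI-algebra. Its centre would be $\C$ by the Gelfand--Mazur theorem, so it would be finite-dimensional. Thus $f_{q,s}$ takes the value $1$ on $C$ for some $s$. Choose $u_i\in C_0$ such that $F=f_{q,s}(u_1,\dots,u_{4s})$ satisfies $\|1-F^2\|<1/5$. Since
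\[
\|1-h_N(z)\|\leqslant\sum_{k<N}\binom{2N}{k}(6/5)^k(1/5)^{2N-k}\leqslant(24/25)^N,
\]
we have $F_N\to F$ in norm. So $F_N\in\Sigma$ for large $N$.
\end{proof}

\subsection{Non-quasinilpotent tensors}

\begin{theorem}\label{main}
Let $\theta$ be a bounded linear map of a normed space $V$ into a Banach algebra $C$, and let the algebra generated by $\theta(V)$ be dense in $C$. Suppose that one of the following conditions holds.
\begin{itemize}
\item[(a)] $C$ is a $C^*$-algebra not of type I, and the algebra generated by $\theta(V)$ is self-adjoint.
\item[(b)] $C$ is nonzero, unital and has no nonzero finite-dimensional representations.
\end{itemize}
Then there are a separable radical Banach algebra $A$, topologically isomorphic to an algebra of Hilbert space operators, and elements $a_k\in A$, $b_k\in V$ with $\sum\|a_k\|\|b_k\|<\infty$, such that $\sum a_k\otimes\theta(b_k)$ is not quasinilpotent in $A\pt C$.
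\end{theorem}

The algebra is built two blocks at a time. At each step the indices of nilpotency of its elements are of order $Nq$, while the logarithm of the norm of the resolvent of our tensor is at least of order $Nq^2$. The next weight is chosen to fit in this gap. The parameter $N$ is chosen last, and absorbs all constants coming from the norm of $V$.

\begin{proof}
In case (a), compose $\theta$ with the homomorphism $C\to C^1/\GCR(C^1)$. It suffices to find a tensor whose image is not quasinilpotent, so we replace $C$ by this quotient. In case (b), renorm $C$ so that $\|1\|=1$. Let $C_0$ be the algebra generated by $1$ and $\theta(V)$. We are now in case (A) or (B). Extend $\theta$ to $V\oplus\C$ by $\theta(1)=1$, with $\|1\|=1$.

We construct blocks, weights and tensors $T_j\in J_j\otimes(V\oplus\C)$. Each $T_j$ is given as a finite sum $\sum x_i\otimes y_i$, and we call $w_j\sum\|x_i\|\|y_i\|$ its \textit{cost}, where $\|x_i\|$ is the operator norm. In products, $T_j$ stands for its image in $J_j\otimes C$. Since $A_j$ is nilpotent, we may put
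\[
R_j=(1-T_1-\dots-T_j)^{-1}\in\cB(H_j)\otimes C.
\]
This element acts on the right $C$-module $H_j\otimes C$. We write $R_j[\zeta,\xi]\in C$ for its image under $x\otimes y\mapsto\langle x\xi,\zeta\rangle y$. Note that
\begin{equation}\label{res}
R_{j+1}=\sum_{n\geqslant0}(R_jT_{j+1})^nR_j,
\end{equation}
the sum being finite.

Let $j$ be even. Suppose that we have chosen the blocks and tensors up to index $j$, the weights up to $w_{j+1}$, and unit vectors $\xi,\zeta\in H_j$ with
\begin{equation}\label{ind}
R_j[\zeta,\xi]=\lambda z,\qquad z\in\Sigma,\qquad\lambda\geqslant2^{j-3}w_{j+1}.
\end{equation}
For $j=0$ this holds with $w_1=8$ and $R_0=1$.

Put $d=\dim H_j$ and $q=4(j+1)d$. Take $s$, $u_i$ and $c$ from Lemma \ref{cut}, and let $m=\deg f_{q,s}\geqslant q^2/2$. There are $y_1,\dots,y_r\in V$ and $l\geqslant1$ such that
\[
u_i=\sum_{|v|\leqslant l}\mu_{i,v}\,y_v,\qquad\mu_{i,v}\in\C,
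\]
where $y_v$ is the corresponding product of the elements $\theta(y_1),\dots,\theta(y_r)$. Rescaling these elements and the coefficients, we may assume that $\sum\|y_i\|\leqslant2^{-j}/w_{j+1}$. All these data are independent of the integer $N$ below.

\textit{The block $j+1$.} Let $K_{j+1}$ have an orthonormal basis consisting of $e_1,\dots,e_{4N}$ and of vectors $\delta_v$, where $v$ is a word in $1,\dots,r$ with $|v|\leqslant l$. Define
\[
Se_k=e_{k+1}\ \ (k<4N),\qquad Ue_k=4^N6^{-k}h_{N,k}\,\delta_\emptyset,\qquad S_i\delta_v=\delta_{iv}\ \ (|v|<l),
\]
and let these operators vanish on the other basis vectors. They are contractions; for $U$ this follows from (\ref{coef}). They are strictly triangular, so they generate a nilpotent algebra $G_{j+1}$. Choose a unit vector $\eta\in H_j$ with $A_j\eta=0$, and put
\[
T_{j+1}=\frac6\lambda\,(\xi\zeta^*\otimes S+\eta\zeta^*\otimes U)\otimes1+\sum_{i=1}^r(1\otimes S_i)\otimes y_i.
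\]
By (\ref{ind}), its cost is at most $97\cdot2^{-j}$.

Let $\xi'=\xi\otimes e_1$ and $\psi=R_j(\xi\otimes1)$. We compute $R_{j+1}(\xi'\otimes1)$ from (\ref{res}), using $(\zeta^*\otimes1)\psi=\lambda z$ and the fact that $R_j$ fixes $\eta\otimes C$ pointwise. The component along $e_k$ is $\psi\,(6z)^{k-1}$. Hence the component along $\delta_\emptyset$ is
\[
\eta\otimes\sum_k4^N6^{-k}h_{N,k}(6z)^k=\eta\otimes4^Nh_N(z),
\]
and the component along $\delta_v$ is $\eta\otimes4^Ny_vh_N(z)$. Put $\zeta_0=\eta\otimes\delta_\emptyset$ and $\zeta_i=\eta\otimes\sum_v\overline{\mu_{i,v}}\delta_v$. Then
\begin{equation}\label{out}
R_{j+1}[\zeta_0,\xi']=4^Nh_N(z),\qquad R_{j+1}[\zeta_i,\xi']=4^Nu_ih_N(z).
\end{equation}

\textit{The block $j+2$.} Take the block of Lemma \ref{kuz}. Put $w_{j+2}=2w_{j+1}$ and
\[
T_{j+2}=\varepsilon\sum_{i=1}^{4s}(\xi'\zeta_i^*\otimes X_i)\otimes1.
\]
The norms of the $\zeta_i$ do not depend on $N$. So we can fix $\varepsilon>0$, independent of $N$, for which the cost is at most $2^{-j}$. By (\ref{res}), the element $R_{j+2}[\zeta_0\otimes\beta,\xi'\otimes\alpha]$ equals
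\[
\sum_{v=i_1\dots i_n}\varepsilon^n\langle X_v\alpha,\beta\rangle\,R_{j+1}[\zeta_0,\xi']\,R_{j+1}[\zeta_{i_1},\xi']\cdots R_{j+1}[\zeta_{i_n},\xi'].
\]
By (\ref{out}) and Lemma \ref{kuz}(i), this is $\varepsilon^m4^{N(m+1)}F_N$.

\textit{The choice of $N$.} Put $w_{j+3}=2^{Nm}$. Take $N$ so large that $F_N\in[c,\infty)\cdot\Sigma$ and
\[
\dim K_{j+1}\leqslant5N,\qquad w_{j+3}\geqslant2w_{j+2},\qquad c\,\varepsilon^m4^{N(m+1)}\geqslant2^{j-1}w_{j+3}.
\]
Then (\ref{ind}) holds for $j+2$, and the induction continues. Let $A$ be the algebra of the resulting tower. It is separable, and Lemma \ref{tower}(i) applies to it.

\textit{The algebra $A$ is radical.} Let $x\in A$, and keep the notation of step $j$. The element $p_{j+2}(x)$ has the form $a\otimes1+u$, where $a\in A_{j+1}$ is nilpotent and $u\in\cB(H_{j+1})\otimes G_{j+2}$. Since $\dim H_{j+1}\leqslant5Nd$ and $q+2\leqslant2q$, Lemma \ref{kuz}(ii) gives $p_{j+2}(x)^n=0$ for $n=10Ndq$. Now
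\[
\frac{\log_2w_{j+3}}{n}=\frac{m}{10dq}\geqslant\frac{q}{20d}=\frac{j+1}5.
\]
By Lemma \ref{tower}(ii), $\rho(x)\leqslant2\cdot2^{-(j+1)/5}\|x\|$ for every even $j$. So $\rho(x)=0$.

\textit{The tensor.} The costs are summable. So the series $\sum T_j$ defines an element
\[
T=a_0\otimes1+\sum_{k\geqslant1}a_k'\otimes\theta(b_k)\in A\pt C,
\]
where $a_0,a_k'\in A$, $b_k\in V$ and $\sum\|a_k'\|\|b_k\|<\infty$. Each $p_j$ extends to a unital contractive homomorphism $A^1\to\cB(H_j)$. If $1-T$ had an inverse in $A^1\pt C$, then $p_j\otimes\operatorname{id}$ would map it to $R_j$. The elements $R_j[\zeta,\xi]$ would then be bounded, contrary to (\ref{ind}). So $1-T$ is not invertible.

Finally, $1-a_0$ is invertible in $A^1$. Putting $a_k=(1-a_0)^{-1}a_k'$ for $k\geqslant1$, we have
\[
1-T=\big((1-a_0)\otimes1\big)\Big(1-\sum_{k\geqslant1}a_k\otimes\theta(b_k)\Big).
\]
Hence the spectrum of $\sum_{k\geqslant1}a_k\otimes\theta(b_k)$ contains $1$.
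\end{proof}

\subsection{$C^*$-algebras, group algebras and simple algebras}

\begin{theorem}\label{class}
\begin{itemize}
\item[(i)] A $C^*$-algebra is tensor perfect iff it is of type I.
\item[(ii)] The enveloping $C^*$-algebra of a tensor perfect Banach $*$-algebra is of type I.
\item[(iii)] For a discrete group $\Gamma$, the algebra $l^1(\Gamma)$ is tensor perfect iff $\Gamma$ is virtually abelian.
\item[(iv)] Every maximal modular ideal of a tensor perfect Banach algebra has finite codimension. A simple unital Banach algebra is tensor perfect iff it is finite-dimensional.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\theta:B\to C$ be a continuous homomorphism satisfying the hypotheses of Theorem \ref{main} with $V=B$. Then $\sum a_k\otimes b_k\in A\pt B$ has a non-quasinilpotent image, so $B$ is not tensor perfect. Condition (a) gives (ii) and the necessity in (i). With Thoma's theorem it gives the necessity in (iii). Condition (b), applied to an infinite-dimensional simple unital quotient, gives the necessity in (iv).

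Sufficiency follows from Proposition \ref{pos}. If $x$ is an abelian element of a $C^*$-algebra $B$, the right ideal $xB$ satisfies the identity $[y_1,y_2]y_3=0$. If $\Gamma$ has an abelian subgroup $\Gamma_0$ of index $n$, then $\C\Gamma$ embeds in $M_n(\C\Gamma_0)$, so $l^1(\Gamma)$ is a PI-algebra by continuity. Finite-dimensional algebras are PI-algebras as well.
\end{proof}

\begin{corollary}\label{pencil}
Let $b_1,\dots,b_d$ generate a dense self-adjoint subalgebra of a $C^*$-algebra $B$. The following conditions are equivalent.
\begin{itemize}
\item[(i)] $B$ is of type I.
\item[(ii)] For every radical Banach algebra $A$ and all $a_1,\dots,a_d\in A$, the element $\sum a_i\otimes b_i$ is quasinilpotent in $A\pt B$.
\end{itemize}
\end{corollary}

\begin{proof}
(i)$\Rightarrow$(ii) is contained in Theorem \ref{class}. For the converse, apply Theorem \ref{main} to $V=\operatorname{span}\{b_1,\dots,b_d\}$ and collect the terms of the series.
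\end{proof}

For example, let $u,v$ be unitary operators with $uv=e^{2\pi i\vartheta}vu$. The elements $a_1\otimes u+a_2\otimes v+a_3\otimes(uv)^{-1}$ with coefficients in radical Banach algebras are all quasinilpotent iff $\vartheta$ is rational.

For a locally compact group $\Gamma$ we identify $A\pt L^1(\Gamma)$ with the convolution algebra $L^1(\Gamma,A)$.

\begin{theorem}\label{lc}
A compactly generated locally compact group $\Gamma$ is of type I iff, for every radical Banach algebra $A$, all compactly supported elements of $L^1(\Gamma,A)$ are quasinilpotent.
\end{theorem}

\begin{proof}
Let $U$ be a compact symmetric neighbourhood of the identity whose interior generates $\Gamma$. The subspace $V=L^1(U)$ of $L^1(\Gamma)$ is self-adjoint. The closed algebra it generates is invariant under left translation by interior points of $U$, hence by all of $\Gamma$, so it equals $L^1(\Gamma)$. If $\Gamma$ is not of type I, Theorem \ref{main} with $C=C^*(\Gamma)$ gives a non-quasinilpotent element supported in $U$.

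Let $\Gamma$ be of type I, let $A$ be radical and let $T\in L^1(\Gamma,A)$ have compact support. Denote by $\tau_n$ the norm of $T^n$ in $A\pt C^*(\Gamma)$. By Theorem \ref{class}, $\tau_n^{1/n}\to0$. Given $\varepsilon>0$, take $e\in C_c(\Gamma)$ with $\|e\|_1=1$, $\|T-eT\|\leqslant\varepsilon$ and $\|T-Te\|\leqslant\varepsilon$. Enlarge $U$ to contain the supports of $T$ and $e$.

For a functional $\phi$ on $A$ of norm one, the function $k=(\phi\circ T^n)*e$ is supported in $U^{n+1}$, and $\|k\|_2\leqslant\tau_n\|e\|_2$. If $\Delta$ is the modular function, then
\[
\phi\big((eT^ne)(g)\big)=\int e(gt^{-1})\Delta(t^{-1})k(t)\,dt.
\]
The measure of $U^n$ and the supremum of $\Delta^{-1}$ on $U^n$ grow at most exponentially. So the Cauchy--Schwarz inequality bounds $eT^ne$ pointwise by $c_1^n\tau_n$, and integration over $U^{n+2}$ gives $\|eT^ne\|\leqslant c_2^n\tau_n$, for some constants $c_1,c_2$. From
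\[
T^{n+1}=(T-eT)T^n+eT^n(T-Te)+eT^{n+1}e
\]
we obtain $\|T^{n+1}\|\leqslant2\varepsilon\|T^n\|+c_2^{n+1}\tau_{n+1}$. Therefore $\rho(T)\leqslant2\varepsilon$.
\end{proof}

By Theorem \ref{class}(ii), $L^1(\Gamma)$ can be tensor perfect only if $\Gamma$ is of type I. We have proved the converse for discrete groups, and in Theorem \ref{lc} for compactly supported elements only. Is $L^1(\Gamma)$ tensor perfect for every group of type I?

\section{\label{S4}Finite quasinilpotence}

\subsection{Two more towers}

We choose graded blocks $(K_j,G_j)$ with $G_j^{m_j+1}=0$, generated by contractions $g_{j,1},\dots,g_{j,r_j}$. Along with them we define
\[
l_0=0,\qquad l_j=l_{j-1}+1+\lceil\log_2r_j\rceil,\qquad D_j=2^{l_j+1}\dim H_j.
\]
For odd $j$, let $r_j=1$ and let $g_{j,1}$ be the nilpotent shift on $\C^{m_j+1}$. For even $j$, take the block of Lemma \ref{count} with
\begin{equation}\label{k}
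k_j=3\cdot4^j\,j^{4^j+2}D_{j-1}^2,\qquad r_j=m_j=k_j^3.
\end{equation}

It remains to choose $m_j$ for odd $j$. With the earlier blocks fixed, $l_{j+1}=O(\log m_j)$ as $m_j\to\infty$, and $l_{j+2}=l_{j+1}+1$. Take $m_j\geqslant3$ so large that $(l_{j+1}+1)^2\leqslant2^{-j}m_j$. With $L_j$ as in (\ref{L}), we then have
\begin{equation}\label{par}
L_j\geqslant4L_{j-1},\qquad\sum_{j\geqslant1}l_j^2/L_{j-1}<\infty.
\end{equation}
Put $w_0=4$ and $w_{j+1}=8^{L_j/2^j}$; these are admissible weights by (\ref{par}). Let $E$ be the algebra of the tower $(J_j)$.

Now let $X$ be the Hilbert space with orthonormal basis $\delta_v$, where $v$ runs over all words in $0,1$. Let $P_j$ be the projection onto the span of the $\delta_v$ with $|v|\leqslant l_j$. Define compact operators $s_0,s_1$ by
\[
s_i\delta_v=\frac{\delta_{iv}}{|v|+1},
\]
and let $\mathcal{S}$ be the closed algebra they generate. Since $P_js=P_jsP_j$ for $s\in\mathcal{S}$, the subspaces
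\[
\widetilde J_0=1\otimes\mathcal{S},\qquad\widetilde J_j=J_j\otimes\cB(X)P_j\quad(j\geqslant1)
\]
form a tower with the same weights. Let $\mathcal{A}$ be its algebra, and $I=\ker p_0$. Then $I$ is a closed ideal and $\mathcal{A}/I$ is topologically isomorphic to $\mathcal{S}$. The map $(x_j)\mapsto(x_j\otimes\delta_\emptyset\delta_\emptyset^*)$ embeds $E$ isometrically in $I$.

\begin{lemma}\label{fq}
The algebras $I$ and $E$ are finitely quasinilpotent, and $\mathcal{S}$ is compactly quasinilpotent.
\end{lemma}

\begin{proof}
Let $M\subset I$ be finite, and let $j\geqslant\max\{2,\operatorname{card}M\}$ be even. For $x\in M$ write $p_j(x)=p_{j-1}(x)+x_j$. Call the first summand \textit{low} and the second \textit{high}. We bound the length of a nonzero product of low and high factors.

Such a product has at most $m_j$ high factors. By (\ref{L}), each maximal run of low factors has length less than $L_{j-1}$. Suppose there are $t$ such runs. Among the runs of high factors lying between them, at most $4^{-j}m_j$ have length greater than $4^j$.

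Let $W$ be one of the remaining intermediate runs, and let $y$ be the low factor following it. Every low factor is unchanged by right multiplication by $P_{j-1}$. So in our product $Wy$ can be replaced by $P_{j-1}WyP_{j-1}$, which is a matrix of order at most $D_{j-1}$ with entries in $G_j$. The set $M$ gives rise to at most $j^{4^j+2}$ such matrices. By Lemma \ref{count} and (\ref{k}), their entries generate an ideal of $G_j$ whose power with exponent
\[
3k_j^2\,j^{4^j+2}D_{j-1}^2=4^{-j}m_j
\]
is zero. Hence there are fewer than $4^{-j}m_j$ such runs $W$, and $t\leqslant2\cdot4^{-j}m_j$.

Since $L_{j-1}\geqslant4^{j-1}$, the length of the product is at most
\[
m_j+tL_{j-1}<6\cdot4^{-j}L_j.
\]
So $p_j(M)^n=0$ for some $n\leqslant7\cdot4^{-j}L_j$. Lemma \ref{tower}(ii) gives $\rho(M)\leqslant2\cdot8^{-2^j/7}\|M\|$, and letting $j\to\infty$ we get $\rho(M)=0$.

Let $Q_k$ be the projection of $X$ onto the closed span of the $\delta_v$ with $|v|\geqslant k$. Every $s\in\mathcal{S}$ is compact and satisfies $sQ_k=Q_{k+1}sQ_k$. For precompact $M\subset\mathcal{S}$ it follows that $\|MQ_k\|\to0$ and $\|M^n\|\leqslant\prod_{k<n}\|MQ_k\|$. Thus $\rho(M)=0$.
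\end{proof}

\begin{lemma}\label{words}
\begin{itemize}
\item[(i)] There is a set $M\subset E$ with $\sum_{x\in M}\|x\|<\infty$ and $\rho(M)>0$.
\item[(ii)] There is $a\in I$ such that $\rho(\{a,s_0,s_1\})>0$ in $\mathcal{A}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) For each $j$ there are indices $i_1,\dots,i_{m_j}$ and unit vectors $\alpha_j,\beta_j\in K_j$ with
\[
|\langle g_{j,i_1}\cdots g_{j,i_{m_j}}\alpha_j,\beta_j\rangle|\geqslant r_j^{-m_j}.
\]
Put $\xi_j=\alpha_1\otimes\dots\otimes\alpha_j$ and $\zeta_j=\beta_1\otimes\dots\otimes\beta_j$, with $\xi_0=\zeta_0=1$. Let $M$ consist of the elements
\[
e_{j,i}=\varepsilon_j\,\xi_{j-1}\zeta_{j-1}^*\otimes g_{j,i},\qquad\text{where }\varepsilon_j=(2^jw_jr_j\,l_j!)^{-1}.
\]
Their norms in $E$ are summable. Define $\Omega_0=1$ and
\[
\Omega_j=\Omega_{j-1}e_{j,i_1}\Omega_{j-1}\cdots e_{j,i_{m_j}}\Omega_{j-1}.
\]
This is a product of $L_j-1$ elements of $M$. The numbers $\omega_j=|\langle\Omega_j\xi_j,\zeta_j\rangle|$ satisfy $\omega_j\geqslant\omega_{j-1}^{m_j+1}(\varepsilon_j/r_j)^{m_j}$. Therefore
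\[
\frac{\log\omega_j}{L_j}\geqslant-\sum_{k\geqslant1}\frac{\log(r_k/\varepsilon_k)}{L_{k-1}}.
\]
As $k\leqslant l_k$ and $r_k\leqslant2^{l_k}$, we have $\log(r_k/\varepsilon_k)=\log w_k+O(l_k^2)$. So the series converges, by (\ref{par}) and the choice of the weights. Hence $\omega_j\geqslant c^{L_j}$ for some $c\in(0,1)$, and $\rho(M)>0$.

(ii) Choose distinct binary words $v(j,1),\dots,v(j,r_j)$ of length $l_j$. Define $a=(a_j)$ by $a_0=0$ and
\[
a_j=l_j!\sum_{i=1}^{r_j}e_{j,i}\otimes\delta_\emptyset\delta_{v(j,i)}^*.
\]
Then $w_j\|a_j\|\leqslant2^{-j}$, so $a\in I$. Note that $s_v\delta_\emptyset=\delta_v/|v|!$. So for $k\leqslant j$ the operator $p_j(as_{v(k,i)})$ leaves $H_j\otimes\delta_\emptyset$ invariant and acts on it as $e_{k,i}$.

Replace each factor $e_{k,i}$ of $\Omega_j$ by $as_{v(k,i)}$. We obtain a product of at least $L_j-1$ factors from $\{a,s_0,s_1\}$ whose norm is at least $\omega_j\geqslant c^{L_j}$. So $\rho(\{a,s_0,s_1\})\geqslant c$.
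\end{proof}

\subsection{The ideal $R_f$}

The next two theorems complete the description of $R_f$ given in \cite[Theorem 4.25]{ST05}.

\begin{theorem}\label{notTR}
There is a Banach algebra $\mathcal{A}$ with a closed ideal $I$ such that $I$ is finitely quasinilpotent, $\mathcal{A}/I$ is compactly quasinilpotent, and $\mathcal{A}$ is not finitely quasinilpotent. Moreover $R_f(I)\not\subset R_f(\mathcal{A})$, so $R_f$ is not a TR on the class of Banach algebras.
\end{theorem}

\begin{proof}
The first assertion follows from Lemmas \ref{fq} and \ref{words}. Since $I$ is finitely quasinilpotent, $R_f(I)=I$ contains the element $a$ of Lemma \ref{words}. But $\rho(\{a,s_0,s_1\})>0=\rho(\{s_0,s_1\})$, so $a\notin R_f(\mathcal{A})$.
\end{proof}

The radical algebras of any TR form an extension stable class \cite[Theorem 2.9]{ST05}. So the failure cannot be repaired by changing the definition of $R_f$: there is no TR whose radical Banach algebras are exactly the finitely quasinilpotent ones.

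\begin{theorem}\label{rest}
On the class of all normed algebras, $R_f$ satisfies all axioms of a TR except $(5_2^\circ)$. Furthermore, $R_f(A)$ is invariant under every bounded derivation of $A$.
\end{theorem}

\begin{proof}
Axioms $(1^\circ)$--$(4^\circ)$ hold by \cite[Theorem 4.25]{ST05}. For $(5_1^\circ)$ we use Andrunakievich's argument. Let $J$ be an ideal of $A$, let $K=R_f(J)$, and let $K'\subset J$ be the ideal of $A$ generated by $K$. Then $(K')^3\subset JKJ\subset K$. So $K'/K$ is a nilpotent ideal of $J/K$. By \cite[Corollary 4.21]{ST05} it lies in $R_f(J/K)=0$. Thus $K'=K$.

The last assertion is proved by a computation of the kind used in \cite{S69}. Let $D$ be a bounded derivation, $a\in R_f(A)$ and $M\subset A$ finite. Consider a product $x$ of $n$ factors, of which $k$ marked ones equal $a$ and the others lie in $M$. Let $x'$ be obtained by putting $Da$ in the marked places. By the Leibniz rule, $D^kx-k!\,x'\in R_f(A)$. Hence the image in $A/R_f(A)$ of a product of $n$ factors from $\{\lambda Da\}\cup M$ has norm at most
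\[
\exp(|\lambda|\|D\|\|a\|)\max\{1,\|M\|\}^n.
\]
Passing to $A/R_f(A)$ does not change the joint spectral radius of a finite set \cite[Theorem 4.18]{ST05}. So $\rho(\{\lambda Da\}\cup M)$ is bounded in $\lambda\in\C$, for every finite $M$. By \cite[Lemma 4.5]{ST05} this means that $Da\in R_f(A)$.
\end{proof}

\subsection{The radical of $E\pt B$}

If $A$ is compactly quasinilpotent, then $A\pt B$ is radical for all $B$ \cite[Theorem 4.29]{ST05}. For the finitely quasinilpotent algebra $E$ the product can be semisimple. To see this we use Blackadar's theorem \cite{B85}: a $C^*$-algebra not of type I has a $C^*$-subalgebra with the Cuntz algebra $\mathcal{O}_2$ as a quotient.

\begin{lemma}\label{cuntz}
Let $A$ be a Banach algebra and $B$ a $C^*$-algebra not of type I. If $A\pt B$ is radical, then $\rho(M)=0$ for every set $M=\{a_i\}\subset A$ with $\sum\|a_i\|<\infty$.
\end{lemma}

\begin{proof}
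Take isometries $t_1,t_2,\dots\in\mathcal{O}_2$ with orthogonal ranges, and lift them to contractions $b_i$ in the subalgebra of $B$ just mentioned. Fix a state $\omega$ of $\mathcal{O}_2$. For a word $v$, pull back the functional $x\mapsto\omega(t_v^*x)$ and extend it to a functional $\psi_v$ on $B$ of norm one. Then $\psi_v(b_v)=1$, and $\psi_v(b_{v'})=0$ for all other words $v'$ of the same length. For $T=\sum a_i\otimes b_i$ and $|v|=n$ we get $(\operatorname{id}\otimes\psi_v)(T^n)=a_v$. So $\|M^n\|\leqslant\|T^n\|$ and $\rho(M)\leqslant\rho(T)=0$.
\end{proof}

\begin{theorem}\label{formula}
For every $C^*$-algebra $B$, the radical of $E\pt B$ is the closure of $E\otimes\GCR(B)$. In particular, $E\pt B$ is radical iff $B$ is of type I, and semisimple iff $B$ is antiliminal.
\end{theorem}

\begin{proof}
Let $\mathcal{R}=\Rad(E\pt B)$; it is also an ideal of $E\pt B^1$. By Theorem \ref{class}, the image of $E\pt\GCR(B)$ in $E\pt B$ is an ideal of quasinilpotent elements. This gives one inclusion.

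Let $T\in\mathcal{R}$ and $T_j=(p_j\otimes\operatorname{id})T\in A_j\otimes B$. The $p_j$ are contractive projections on $E$ converging strongly to the identity, so $T_j\to T$. It suffices to show that every entry $b$ of the matrix $T_j\in\cB(H_j)\otimes B$ lies in $\GCR(B)$.

All our blocks are graded. Conjugation by the unitaries $\gamma_k(t_k)$, $k>j$, defines a strongly continuous action of the compact group $\prod_{k>j}\mathbb{T}$ on $E$ by isometric automorphisms. Its average fixes $A_j$ and annihilates each $J_k$ with $k>j$, so it equals $p_j$. Since $\mathcal{R}$ is closed and invariant under automorphisms, $T_j\in\mathcal{R}$.

The ideal $\ker p_j$ of $E$ is a bimodule over $\cB(H_j)$. Let $b$ be the $(\mu,\nu)$ entry of $T_j$, and let $u_{ik}$ be the matrix units of $\cB(H_j)$. For $x,y\in\ker p_j$,
\[
xy\otimes b=\sum_i(xu_{i\mu}\otimes1)\,T_j\,(u_{\nu i}y\otimes1)\in\mathcal{R}.
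\]
By (\ref{L}), $E^{L_j}\subset\ker p_j$. So $E^{2L_j}\otimes B_0\subset\mathcal{R}$, where $B_0$ is the closed ideal of $B$ generated by $b$. It follows that the image in $E\pt B$ of any $S\in E\pt B_0$ has a power in $\mathcal{R}$, and so is quasinilpotent. Since
\[
\|S^{n+1}\|_{E\pt B_0}\leqslant\|S\|_{E\pt B_0}\|S^n\|_{E\pt B},
\]
the algebra $E\pt B_0$ is radical. By Lemmas \ref{words}(i) and \ref{cuntz}, $B_0$ is of type I. Thus $b\in\GCR(B)$.
\end{proof}

\end{document}
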